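\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\poly{\operatorname{poly}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cut{\operatorname{cut}}
\newcommand\g{\mathfrak{g}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Nilsequences in many variables]{On the distribution of polynomial nilsequences in arbitrarily many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiparameter quantitative Leibman theorem of Green and Tao describes the polynomial sequences $g : \Z^t \to G$ which fail to be $\delta$-equidistributed in a nilmanifold $G/\Gamma$ along a box. Its exponents depend on $t$, and it makes no assertion if one side of the box is short. We remove both limitations. For every $t$ and every box, including the Boolean cube, we show that some horizontal character of $g$ is congruent to a real polynomial of variance at most $K$, once at most $K$ variables of length at most $K$ have been fixed. Here $K \leq \delta^{-(2m)^{C}}$, where $m = \dim G$ and $C$ depends only on the degree. As a consequence we obtain a Leibman theorem for arbitrary product measures.
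\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our terminology for nilmanifolds is that of \cite{gt}. Let $G/\Gamma$ be an $m$-dimensional nilmanifold with a $\frac1\delta$-rational Mal'cev basis adapted to a filtration $G_\bullet$ of degree $d$. Let $g \in \poly(\Z^t,G_\bullet)$, and suppose that $(g(\vec n)\Gamma)$ is not $\delta$-equidistributed on $[\vec N] = [N_1] \times \dots \times [N_t]$. In the form given to it in \cite{erratum}, \cite[Theorem 8.6]{gt} asserts that either $\min_l N_l \leq K$, or some horizontal character $\eta$ satisfies
\[ 0 < |\eta| \leq K, \qquad \|\eta \circ g\|_{C^\infty[\vec N]} \leq K, \]
where $K = \delta^{-O_{d,m,t}(1)}$. Tao and Ter\"av\"ainen \cite{tt} made the dependence on $m$ explicit, and Leng \cite{leng} reduced the exponent to a polynomial in $m$, with degree and coefficients depending on $d$ and $t$.

These results leave two questions open. Must the exponent depend on $t$? And what happens when some of the sides are short? The first alternative cannot simply be deleted, as is shown in \cite{erratum} by the example $\alpha(n_1-1)n_2$ on $[2] \times [N]$. One could fix all the short variables and apply the theorem to the others, but on a box such as $[2]^t$ nothing would then remain. We shall show that only a few variables ever need to be fixed, and that $t$ plays no role in the bounds.

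A \emph{$K$-slice} of a box is a subset obtained by fixing the values of at most $K$ coordinates $l$, each with $N_l \leq K$. A function $B \to \R/\Z$ on a box $B$ is \emph{$K$-flat} if it is the reduction modulo $1$ of a real polynomial of degree at most $d$ whose variance on $B$ is at most $K$.

\begin{theorem}\label{main}
Let $0 < \delta < 1/2$ and $m,d \geq 1$. There is $K \leq \delta^{-(2m)^{C}}$, with $C$ depending only on $d$, such that the following holds for all $t \geq 1$ and all $N_1,\dots,N_t \geq 1$. Let $G/\Gamma$ and $g$ be as above, and suppose that $(g(\vec n)\Gamma)_{\vec n \in [\vec N]}$ is not $\delta$-equidistributed. Then $[\vec N]$ has a partition into $K$-slices in which a proportion at least $\delta/5$ of the points lie in slices $B$ with the following property: there is a horizontal character $\eta_B$ with $0 < |\eta_B| \leq K$ such that $\eta_B \circ g$ is $K$-flat on $B$.
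\end{theorem}

If every side is long then the only slice is the whole box, and we obtain a strengthening of the theorem of Green and Tao. In the two corollaries $K$ obeys a bound of the same shape as in Theorem \ref{main}.

\begin{corollary}\label{long}
Under the hypotheses of Theorem \ref{main}, either $\min_l N_l \leq K$, or there is a horizontal character $\eta$ with $0 < |\eta| \leq K$ and
\[ \|\eta \circ g\|_{C^\infty[\vec N]} \leq t^{(d-1)/2} K. \]
\end{corollary}

At the other extreme, the case of the Boolean cube gives a result for all product measures.

\begin{corollary}\label{product}
Let $G/\Gamma$ and $g$ be as above, and let $x \in \Z^t$ be a random vector with independent coordinates. Suppose that $|\E F(g(x)\Gamma) - \int F| > \delta \|F\|_{\Lip}$ for some $F$. Let $x^\rho$ be obtained from $x$ by resampling each coordinate independently with probability $\rho$. Then there is a horizontal character $\eta$ with $0 < |\eta| \leq K$ such that, for all $0 < \rho < 1$,
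\[ \P\big( \|\eta(g(x)) - \eta(g(x^\rho))\|_{\R/\Z} \leq K\sqrt\rho \big) \geq 1/K. \]
\end{corollary}

Examples in \S \ref{examples} show that these statements have the correct shape. The proportion $\delta/5$ is sharp up to a constant, and the factor $t^{(d-1)/2}$ is sharp. Both the number and the length of the fixed variables must be allowed to be powers of $1/\delta$. For $d \geq 2$ the exponent in $K$ must be $\gg_d m^{1-1/d}$, so it does grow like a power of $m$. We have not determined the optimal power.

Let us indicate the method and its debts. We use Leng's theorem as a black box, but only in at most $2d$ variables. As in \cite{gtz,leng}, the induction is on a degree and a commutator length, and not on the dimension. At each stage we separate the leading part of the nilsequence from terms omitting a variable, in the manner of the splitting lemmas of \cite{gtz}. This leading part is multilinear, and so it is defined far outside the original box. The main point is that its bias persists on long progressions, even when the box contains none. To these progressions we apply Leng's theorem on a power of the group, isolating one factor by a commutator calculation; a similar device appears in work of Ter\"av\"ainen \cite{ter}. We then pass from random directions back to the coefficients of $g$. The need to fix a few variables is familiar from regularity lemmas for real polynomials on the cube \cite{dstw,mnv}.

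\textsc{Notation.} Implied constants, and constants $c, C > 0$, depend only on $d$. We write $e(x) = e^{2\pi i x}$, $\|x\| = \|x\|_{\R/\Z}$, and $|u|$ for the sup norm of a vector. When a parameter $\Lambda \geq 2$ is in force, $\Lambda^*$ denotes a quantity of size at most $\Lambda^{(2m)^{O(1)}}$, not always the same one. Such quantities are called \emph{bounded}.

\section{Polynomials and multilinear forms in many variables}

It is convenient to translate our boxes to the form $B = \prod_{l \in T} \{0,\dots,N_l-1\}$. Call $\vec k$ \emph{admissible} if $|\vec k| = \sum_l k_l \leq d$ and $k_l < N_l$ for all $l$. A polynomial of degree at most $d$ on $B$ is uniquely a combination of the $\binom{x}{\vec k}$ with $\vec k$ admissible, and it is integer-valued precisely when the coefficients are integers. Applying Gram--Schmidt in each variable gives orthogonal polynomials $p_{\vec k}$, which differ from $\binom{x}{\vec k}$ by terms of lower degree and satisfy $\E_B\, p_{\vec k}^2 \leq \vec N^{2\vec k}$. Expanding in these, we see that
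\begin{equation}\label{influence} \sum_l \E \Var_{x_l} P \leq d \Var P \end{equation}
for every polynomial $P$ of degree at most $d$. In one variable, rescaling and the equivalence of norms on a finite-dimensional space give, for $N > d$ and $k \geq 1$,
\begin{equation}\label{markov} \sup_{|x| \leq 2N} |P(x)| \ll (\E P^2)^{1/2}, \qquad \sup_{|x| \leq 2N} N^k |P^{(k)}(x)| \ll (\Var P)^{1/2}. \end{equation}
Recall also that if $z$ is uniform on an interval of $H \geq 2$ integers then
\begin{equation}\label{geom} |\E e(\beta z)| \leq \min\Big( \frac{1}{2H\|\beta\|},\ \exp\big(-c\min(1,H^2\|\beta\|^2)\big) \Big). \end{equation}

Throughout this section $0 < \kappa < 1/2$. On a short box one cannot remove a periodic polynomial by passing to a subprogression, and the first lemma is our substitute for this. It is related to the correlation bounds of \cite{bourgain,grs}, but we need polynomial dependence on the modulus. The proof is in the spirit of the partition arguments of Gowers \cite{gowers}.

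\begin{lemma}\label{rational}
Let $0 \leq s \leq d$, $q \geq 1$ and $\theta \in \R^n$, and let $R : \{0,1\}^n \to \Z$ be a polynomial of degree at most $s$. If $|\E_y e(\theta \cdot y + R(y)/q)| \geq \kappa$, then $\sum_i \|q^s \theta_i\|^2 \leq (q/\kappa)^{O(1)}$.
\end{lemma}

\begin{proof}
We induct on $s$. The case $s = 0$ follows from $|\cos \pi\beta| \leq e^{-\|\beta\|^2}$. Let $V$ be the bound for the parameters $s-1$, $q$, $\kappa/2$, and put
\[ L = \lceil 100V + C/\kappa \rceil, \qquad A = q^2(L^{s-1}\log q + 1). \]
Suppose that $\sum_i \|q^s\theta_i\|^2 \geq L(A+1)$. Then the coordinates can be divided into $L$ blocks, each contributing at least $A$ to this sum.

We choose in turn random Boolean vectors $y_j^0, y_j^1$ supported on the $j$th block, and set $h_j = y_j^1 - y_j^0$. The $s$-fold difference of $R$ is an integer multilinear form in the directions. Thus, given the earlier choices,
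\[ \lambda_j(y) = \big( \Delta_{h_{j_1}} \cdots \Delta_{h_{j_{s-1}}} \Delta_y R \bmod q \big)_{j_1 < \dots < j_{s-1} < j} \]
is a linear map to $(\Z/q\Z)^k$ for some $k \leq L^{s-1}$. Take $y_j^0$ uniformly, and then take $y_j^1$ uniformly subject to $\lambda_j(y_j^1) = \lambda_j(y_j^0)$.

For each $\omega \in \{0,1\}^L$ the point $y^\omega = \sum_j y_j^{\omega_j}$ is uniform on $\{0,1\}^n$. By construction, $\omega \mapsto R(y^\omega)$ is congruent modulo $q$ to an integer polynomial of degree at most $s-1$. With probability at least $\kappa/2$ the average over $\omega$ of $e(\theta \cdot y^\omega + R(y^\omega)/q)$ has modulus at least $\kappa/2$, and then by induction
\begin{equation}\label{small-sum} \sum_j \|q^{s-1}\theta \cdot h_j\|^2 \leq V. \end{equation}

On the other hand, condition on the first $j-1$ choices and let $y$ be uniform on the $j$th block. Since $\|q^{s-1}\theta_i + a/q\| \geq \|q^s\theta_i\|/q$ for every integer $a$, Fourier expansion of the condition $\lambda_j(y) = \lambda$ gives
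\[ |\E e(q^{s-1}\theta \cdot h_j)| \leq \sum_\lambda \big|\E_y e(q^{s-1}\theta \cdot y) 1_{\lambda_j(y) = \lambda}\big| \leq q^k e^{-A/q^2} \leq \tfrac12. \]
Each term in \eqref{small-sum} therefore has conditional expectation at least $1/4\pi^2 > 1/40$. By Chebyshev's inequality for martingale differences, \eqref{small-sum} has probability $O(1/L) < \kappa/2$. This is a contradiction.
\end{proof}

The next three lemmas will allow us to recover the coefficients of a multilinear form from its values at random points.

\begin{lemma}\label{denominator}
Let $\alpha$ be a real $i$-linear form on $(\Z^J)^i$, where $1 \leq i \leq d$. Suppose that $\|\alpha(h_1,\dots,h_i)\| \leq \eps$ for a proportion at least $\kappa$ of the $h_1,\dots,h_i \in [L]^J$, and that $\max(\eps,1/L) \leq (\kappa/J)^C$. Then there is $1 \leq q \leq \kappa^{-O(1)}$ such that every coefficient $\beta$ of $\alpha$ satisfies $\|q\beta\| \leq \kappa^{-O(1)}\eps$.
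\end{lemma}

\begin{proof}
We prove the following vector-valued statement. If $v_1,\dots,v_J$ lie in a torus $(\R/\Z)^Y$ with the sup metric, and $\|\sum_p h_p v_p\| \leq \eps$ for a proportion at least $\kappa$ of $h \in [L]^J$, then there is $q \leq 4/\kappa$ with $\|qv_p\| \leq 8\eps/\kappa$ for all $p$. The lemma follows on applying this to $h_1,\dots,h_i$ in turn, pigeonholing in $q$ each time.

For each $p$ there are two solutions $h$ which differ only in the $p$th coordinate, by some $1 \leq q_p \leq 2/\kappa$. Hence $v_p = w_p + e_p$ with $q_p w_p = 0$ and $|e_p| \leq 2\eps$. If the $w_p$ generate a group of order at most $4/\kappa$, we take $q$ to be this order.

If not, then some initial segment $w_1,\dots,w_b$ generates a group $H$ with $4/\kappa < |H| \leq 8/\kappa^2$. Fix $h_p$ for $p > b$, and tile all but a proportion $\kappa/2$ of $[L]^b$ by cubes of side $|H|$. On each cube $\sum_{p \leq b} h_p w_p$ is uniformly distributed in $H$, while $\sum_{p \leq b} h_p e_p$ varies by at most $2J|H|\eps$. Distinct points of $H$ are at least $1/|H|$ apart, so only one of them can arise from a solution in this cube. The proportion of solutions is thus at most $\kappa/2 + 1/|H| < \kappa$, contrary to hypothesis.
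\end{proof}

\begin{lemma}\label{pz}
Let $1 \leq i \leq d$. Let $z_{j,l}$, for $j \in [i]$ and $l$ in a finite set $S_j$, be independent and uniform on the integers of $[-M_l,M_l]$, where the $M_l$ are positive integers. For a real $i$-linear form $\alpha$ put
\[ W = \sum_{l_1,\dots,l_i} M_{l_1}^2 \cdots M_{l_i}^2 \|\alpha_{l_1,\dots,l_i}\|^2. \]
Then $\|\alpha(z_1,\dots,z_i)\|^2 \geq c\min(1,W)$ with probability at least $c$.
\end{lemma}

\begin{proof}
First let $i = 1$. If $W \geq 1/100$ then \eqref{geom} gives $\E \cos 2\pi\alpha(z) \leq 1-c$, which suffices. If $W < 1/100$, take the coefficients in $[-\frac12,\frac12]$. The real variable $Z = \alpha(z)$ has $W/3 \leq \E Z^2 \leq W$ and $\E Z^4 \leq 3(\E Z^2)^2$. So $\P(Z^2 \geq W/6) \geq 1/12$ by the Paley--Zygmund inequality, whereas $\P(|Z| > 1/2) \leq 1/25$.

For $i > 1$, the quantity corresponding to $W$ for the form $\alpha(z_1,\cdot)$ is a sum over $\vec l = (l_2,\dots,l_i)$. By the linear case its $\vec l$th term is, with probability at least $c$, at least $c$ times
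\[ \beta_{\vec l} = M_{l_2}^2 \cdots M_{l_i}^2 \min\Big(1, \sum_l M_l^2 \|\alpha_{l,\vec l}\|^2\Big). \]
With probability at least $c/2$, the terms for which this happens carry a proportion at least $c/2$ of $\sum \beta_{\vec l}$. Since $\sum \beta_{\vec l} \geq \min(1,W)$, the result follows by induction.
\end{proof}

\begin{lemma}\label{cover}
Let $T$ be a finite set, each of whose elements is called long or short. Let $D \leq d$, and let $S$ be a random subset of $[D] \times T$ whose fibres over the different $l \in T$ are independent. Suppose we are given sets $E \subset [D] \times T$ of size at most $d$, with weights $w_E \geq 0$, such that
\begin{itemize}
\item[(i)] $\P(E \subset S) \geq \rho$ for each $E$;
\item[(ii)] $\P((j,l) \in S) \geq 1 - \kappa/4d$ whenever $l$ is long;
\item[(iii)] $\P(\sum_{E \subset S} w_E \leq 1) \geq \kappa$.
\end{itemize}
Then there is a set $T_0$ of at most $(\kappa\rho)^{-O(1)}$ short elements such that the $E$ disjoint from $[D] \times T_0$ have total weight at most $(\kappa\rho)^{-O(1)}$.
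\end{lemma}

This last lemma, which is the source of the fixed variables, is proved in Appendix \ref{app}.

\section{Proof of Theorem \ref{main}, assuming a reduction in rank}

We identify a nilpotent group with its Lie algebra, writing $u * v = \log(\exp u \exp v)$; the inverse of $u$ is then $-u$. Let $C_0$ be a common denominator for the coefficients in the Baker--Campbell--Hausdorff formula up to order $d$. A Lie algebra $\R^n$ of step at most $d$ is \emph{integral} if its structure constants are multiples of $C_0$. In this case $\Z^n$ is a group under $*$.

If the basis $e_1,\dots,e_n$ is adapted to a central series, then multiplication by $ke_i$ adds $k$ to the $i$th coordinate and does not alter earlier ones. It follows that the $e_i$ form a Mal'cev basis for $\Z^n$, and that each coset $u * \Z^n$ has exactly one point $\{u\}$ in $[0,1)^n$. The map $u \mapsto \{u\}$ commutes with taking the quotient by an ideal spanned by basis vectors.

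We shall often use two facts from linear algebra. A system of $O(m)$ linear equations with bounded integer coefficients can be inverted with bounded numerators and a bounded common denominator. A flag of subspaces defined by such equations has an adapted basis of the integer lattice with bounded entries. Passing to such a basis preserves integrality and boundedness.

\begin{definition}\label{system}
Let $1 \leq D \leq d$. A \emph{biased system} of degree $D$ and complexity $\Lambda$ consists of the following data.
\begin{itemize}
\item[(a)] An integral Lie algebra $\g = \R^m$ with structure constants at most $\Lambda$ in size, and a filtration $\g = \g_0 = \g_1 \supset \dots \supset \g_{d+1} = 0$ to which the basis is adapted.
\item[(b)] A box $B$ and a polynomial $g(x) = \sum_{\vec k} g_{\vec k} \binom{x}{\vec k}$ on $B$, with $g_{\vec k} \in \g_{|\vec k|}$.
\item[(c)] A function $F : \g \to \C$, right-invariant under $\Z^m$, such that $|F| \leq 1$ and $|F(u * v) - F(v)| \leq \Lambda|u|$ for all $u,v$.
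\item[(d)] A non-zero linear functional $\xi$ on $\g_D$, vanishing on $\g_{D+1}$ and with integer coefficients at most $\Lambda$ in size, such that $F(u * v) = e(\xi(u))F(v)$ for $u \in \g_D$.
\item[(e)] An integer $1 \leq q \leq \Lambda$ and real polynomials $\Theta, R$ on $B$ of degree at most $d$, with $\Var \Theta \leq \Lambda$ and $R$ integer-valued, such that
\[ \big| \E_{x \in B}\, e(\Theta(x) + R(x)/q) F(g(x)) \big| \geq 1/\Lambda. \]
\end{itemize}
Its \emph{rank} is the largest $r$ such that $\xi([v_1,\dots,v_r]) \neq 0$ for some $v_j \in \g_{i_j}$ with $i_j \geq 1$ and $i_1 + \dots + i_r = D$. Here $[v_1,\dots,v_r]$ is the iterated bracket, and $[v_1] = v_1$.
\end{definition}

To arrange (d) we use the usual vertical Fourier expansion. Suppose that $F$ satisfies (c) and is invariant under $\g_{D+1}$. Convolving with a Fej\'er kernel on the torus $\g_D/(\g_{D+1} + \g_D \cap \Z^m)$, we approximate $F$ uniformly, to any accuracy $1/\Lambda^*$, by a combination of boundedly many of the functions
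\begin{equation}\label{vertical} F_\xi(v) = \int F(v * u) e(-\xi(u))\,du. \end{equation}
The coefficients have modulus at most $1$ and the $\xi$ are bounded. Each $F_\xi$ satisfies (c) and the identity in (d).

Following \cite{regularity}, a \emph{level $i$ character} is a linear functional on $\g_i$ with integer coefficients which vanishes on $\g_{i+1}$ and on $[\g_j,\g_{i-j}]$ for $0 < j < i$. The heart of the paper is the next proposition, proved in \S \ref{rank-sec}.

\begin{proposition}[Reduction in rank]\label{key}
Consider a biased system of degree $D$, rank $r$ and complexity $\Lambda$. There are sets $\mathscr E_i$ of $O(m)$ bounded level $i$ characters, for $1 \leq i \leq D$, and a set $T_0$ of boundedly many coordinates, each of bounded length, with the following properties.
\begin{itemize}
\item[(i)] Let $\g_i'$ be the common kernel of $\mathscr E_i$ in $\g_i$. Then $\xi([v_1,\dots,v_r]) = 0$ whenever $v_j \in \g'_{i_j}$, $i_j \geq 1$ and $i_1 + \dots + i_r = D$.
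\item[(ii)] For each $\eta \in \mathscr E_i$ we have $\sum_{\vec k} \vec N^{2\vec k} \|\eta(g_{\vec k})\|^2 \leq \Lambda^*$. The sum is over admissible $\vec k$ with $|\vec k| = i$ which vanish on $T_0$.
\end{itemize}
\end{proposition}

Iterating this gives a weak form of the main theorem.

\begin{proposition}\label{iterate}
For any biased system of complexity $\Lambda$, the box $B$ has a partition into $\Lambda^*$-slices such that a proportion at least $1/\Lambda^*$ of $B$ lies in slices of the following kind: $\eta \circ g \bmod 1$ is $\Lambda^*$-flat on the slice, for some non-zero bounded integer functional $\eta$ on $\g$ which vanishes on $[\g,\g]$.
\end{proposition}

\begin{proof}
We induct on $(D,r)$ in lexicographic order. There are at most $d^2$ such pairs, so a loss $\Lambda \mapsto \Lambda^*$ at each stage is acceptable.

Apply Proposition \ref{key} and partition $B$ according to the values of the coordinates in $T_0$. If $\vec k$ vanishes on $T_0$, then restriction to one of these slices does not change $g_{\vec k}$ modulo $\g_{|\vec k|+1}$. Suppose that $\mathscr E_1$ contains some $\eta \neq 0$. Then $\eta$ vanishes on $\g_2 \supset [\g,\g]$ and $\eta \circ g$ is affine-linear, so (ii) shows that it is $\Lambda^*$-flat on every slice, and we are done.

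We may thus assume that $\g_1' = \g$, which by (i) forces $D \geq 2$. Put $\g'_0 = \g$ and $\g_i' = \g_i$ for $i > D$. By the definition of a level character, $\g'_\bullet$ is a filtration, and $\g_{i+1} \subset \g_i' \subset \g_i$.

\emph{Factorisation.} Take a maximal independent subset of each $\mathscr E_i$ and a bounded rational right inverse to it. For each $\vec k$ occurring in (ii) we obtain $E_{\vec k}, U_{\vec k} \in \g_{|\vec k|}$ such that $g_{\vec k} - E_{\vec k} - U_{\vec k} \in \g'_{|\vec k|}$. Moreover $\sum \vec N^{2\vec k}|E_{\vec k}|^2 \leq \Lambda^*$, and $q_1U_{\vec k} \in \Z^m$ for a single bounded $q_1$. Set
\[ \eps = \sum E_{\vec k}\, p_{\vec k}, \qquad \gamma = \sum U_{\vec k} \binom{x}{\vec k}, \qquad g' = (-\eps) * g * (-\gamma). \]
By orthogonality $\E|\eps|^2 \leq \Lambda^*$. The bracket of two polynomials as in (b) is another such polynomial, and its coefficients of degree $i$ are killed by every level $i$ character. Hence on each slice the coefficients of $g'$ satisfy $g'_{\vec k} \in \g'_{|\vec k|}$.

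\emph{A new system.} On a proportion at least $1/4\Lambda$ of the slices, the average in (e) has modulus at least $1/2\Lambda$ and $\Theta$ has variance at most $4\Lambda^2$. Fix such a slice and write $F(g) = F(\eps * g' * \gamma)$.

The coset $\gamma(x) * \Z^m$ depends only on $\gamma(x)$ modulo $q_1^d\Z^m$. We split according to this residue, pigeonhole, and expand the indicator of the residue in additive characters. Next we discard the $x$ with $|\eps(x)| > \Lambda^*$, and split according to the value of $\eps(x)$ using a partition of unity by tent functions of width $1/\Lambda^*$. On the support of each tent we may replace $\eps(x)$ by a constant. We pigeonhole again and apply Fourier inversion to the tent. The outcome is that
\[ \big| \E\, e\big(\Theta + \theta \cdot \eps + R/q + k \cdot \gamma/q_1^d\big) F(\eps_0 * g' * \gamma_0) \big| \geq 1/\Lambda^* \]
for some bounded $\theta, \eps_0, \gamma_0 \in \R^m$ and some $k \in \Z^m$. The phase here is again of the form allowed in (e).

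Put $g'' = (-\gamma_0) * g' * \gamma_0$ and $F''(v) = F(\eps_0 * \gamma_0 * v)$, so that $F(\eps_0 * g' * \gamma_0) = F''(g'')$. As the $\g_i'$ are ideals, $g''$ satisfies (b) for $\g'_\bullet$. The function $F''$ satisfies (c) with a bounded constant, and has the same frequency $\xi$ as $F$. Choose a bounded basis of $\Z^m$ adapted to $\g'_\bullet$.

If $\xi$ does not vanish on $\g'_D$, we now have a biased system of degree $D$, and by (i) its rank is less than $r$. Otherwise $F''$ is invariant under $\g'_D$, and we expand it as in \eqref{vertical} with respect to $\g'_{D-1}$. The zero frequency does not occur, because $F''$ has the non-zero frequency $\xi$ on $\g_D \subset \g'_{D-1}$. Pigeonholing gives a biased system of degree $D-1$. In both cases the complexity is bounded.

\emph{Conclusion.} By induction, our slice has a partition in which a proportion $1/\Lambda^*$ is covered by smaller slices where some $\eta \circ g''$ is $\Lambda^*$-flat. Since $\eta$ vanishes on $[\g,\g]$,
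\[ q_1\eta(g) \equiv q_1\eta(g'') + q_1\eta(\eps) \pmod 1. \]
By Markov's inequality, at least half of this proportion is covered by slices on which the mean of $|\eps|^2$ is bounded. On these slices $q_1\eta \circ g$ is $\Lambda^*$-flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda = 5/\delta$. Let $X_1,\dots,X_m$ be the given Mal'cev basis, and let $Q_0$ be $C_0$ times the product of the denominators of its structure constants. In the basis $e_i = Q_0X_i$ the Lie algebra is integral. The group $\Z^m$ is generated by the $e_i$, so it is contained in $\Gamma$. By \cite[Lemma 6.7]{gt} and the Baker--Campbell--Hausdorff formula, $\log g$ has the form (b).

Suppose that $g$ is not $\delta/5$-equidistributed on some slice. Then there is $F$ of mean zero, satisfying (c) with a bounded constant, whose average along $g$ on this slice has modulus at least $\delta/10$. Let $F^{(i)}$ be the average of $F$ under right translation by $\g_{i+1}$, so that $F^{(d)} = F$ and $F^{(0)} = 0$. Some $F^{(D)} - F^{(D-1)}$ has an average of modulus at least $\delta/10d$. Expanding it as in \eqref{vertical}, we obtain a biased system with $\Theta = R = 0$, to which Proposition \ref{iterate} applies. If $\eta$ is one of the resulting functionals, then $Q_0\eta$ defines a horizontal character of $G/\Gamma$ of modulus $|\eta|$.

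Thus there is a bounded $K_0$ with the following property. Call a slice \emph{settled} if $g$ is $\delta/5$-equidistributed on it, or if $\eta \circ g$ is $K_0$-flat on it for some horizontal character with $0 < |\eta| \leq K_0$. Then every unsettled slice has a partition into $K_0$-slices of itself, in which the settled ones cover a proportion at least $1/K_0$.

Starting from $[\vec N]$, we subdivide all unsettled slices in this way $\lceil K_0\log(5/\delta) \rceil$ times. This yields a partition into $\Lambda^*$-slices, of which the unsettled ones cover a proportion at most $\delta/5$. Let $\mu$ be the proportion covered by slices carrying a flat character. Since $|F - \int F| \leq 2\|F\|_{\Lip}$, the failure of $\delta$-equidistribution gives $\delta < \delta/5 + 2\delta/5 + 2\mu$. Hence $\mu > \delta/5$.
\end{proof}

\section{Reducing the rank}\label{rank-sec}

We now prove Proposition \ref{key}. We shall need the following case of the main theorem of \cite{leng}.

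\begin{theorem}[Leng]\label{leng}
Let $M \geq 20$. Let $G/\Gamma$ be an $s$-step nilmanifold of dimension $n$, with an $M$-rational Mal'cev basis adapted to a filtration of degree $k$. Let $\xi$ be a non-zero character of the last term $G_{(s)}$ of the lower central series, and suppose that $F(zx) = e(\xi(z))F(x)$ for $z \in G_{(s)}$. Suppose that $F$, and the function $e(\xi)$ on $G_{(s)}\Gamma/\Gamma$, have Lipschitz norm at most $M$. Let $g \in \poly(\Z^\ell,G_\bullet)$ satisfy $|\E_{\vec n \in [L]^\ell} F(g(\vec n)\Gamma)| \geq 1/M$.

Then, for some $M' \leq M^{(2n)^{O_{k,\ell}(1)}}$, either $L \leq M'$ or the following holds. There are at most $n$ horizontal characters $\eta : G \to \R$ with $|\eta| \leq M'$ and $\|\eta \circ g\|_{C^\infty[L]^\ell} \leq M'$, such that $\xi([w_1,\dots,w_s]) = 0$ for all $w_1,\dots,w_s$ in their common kernel.
\end{theorem}

The argument involves four parameters $\sigma, J, L, \tau$, to be chosen in this order, with $1/\sigma$, $J$, $L$, $1/\tau$ large but bounded. It is important that the quantities $\Lambda^*$ and $\Lambda_i$ below do not depend on these parameters until we have chosen them in Step 6.

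\subsection*{Step 1: writing each variable as a sum}
Put $Q = d!\,q$. Call a coordinate $l$ \emph{long} if $N_l \geq 4dQ/\sigma\tau$, and \emph{short} otherwise. We generate a uniform point of $B$ in the form
\[ x = a + y_1 + \dots + y_D, \]
treating different coordinates independently. We refer to the indices $j \in [D]$ as \emph{slots}.

If $l$ is long, put $H_l = \lfloor \sigma N_l/dQ \rfloor$. With probability $1-\sigma$ we declare $l$ \emph{active} in every slot. We then take the $y_{j,l}$ independent and uniform on $Q\{0,\dots,H_l-1\}$, and $a_l$ uniform on $\{0,\dots,N_l-1-DQ(H_l-1)\}$.

If $l$ is short, put $H_l = 1$ and $s_l = \min(D,N_l-1)$. With probability $\sigma$ we declare $l$ active in a uniformly random set of $s_l$ slots. We then take $y_{j,l}$ independent and uniform on $\{0,1\}$ for these slots, and $a_l$ uniform on $\{0,\dots,N_l-1-s_l\}$.

All other $y_{j,l}$ are zero. If $\sigma \leq 1/(d+1)$, the cases just described assign mass at most $1/N_l$ to each value of $x_l$. So in the remaining case we can choose the law of $a_l$ to make $x_l$ exactly uniform.

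Let $T_j$ be the set of coordinates active in slot $j$, and call $(a,T_1,\dots,T_D)$ the \emph{state}. Given the state, the $y_j$ are independent, with laws $\mu_j$ on $\Z^{T_j}$.

Let $x_l'$ be obtained from $x_l$ by resampling the $y_{j,l}$. For a polynomial $P$ of one variable and degree at most $d$ we have
\[ \E(P(x_l) - P(x'_l))^2 \ll \sigma \Var P. \]
For long $l$ this follows from \eqref{markov}. For short $l$ it holds because the law of $x_l$, given that $l$ is active, is at most $d+1$ times the uniform law. By the Efron--Stein inequality \cite{es} and \eqref{influence}, the variance of $\Theta$ given the state has mean $O(\sigma\Lambda)$. So if $\sigma$ is small then, for a set of states of probability at least $1/4\Lambda$,
\begin{equation}\label{state} |\E_y\, e(R(x)/q) F(g(x))| \geq 1/4\Lambda. \end{equation}
We fix such a state until Step 6.

\subsection*{Step 2: the leading part}
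Call a function of $y = (y_1,\dots,y_D)$ \emph{local} if it omits at least one $y_j$. For independent random $y_j$, define
\[ \|f\|_{\cut} = \sup |\E f f_1 \cdots f_D|, \]
where $|f_j| \leq 1$ and $f_j$ omits $y_j$. Define also the box norm by
\[ \|f\|_\Box^{2^D} = \E_{y^0,y^1} \prod_{\omega \in \{0,1\}^D} \mathcal C^{|\omega|} f(y_1^{\omega_1},\dots,y_D^{\omega_D}), \]
where $\mathcal C$ is complex conjugation. By the Cauchy--Schwarz inequality, and by fixing $y^1$, we have for $|f| \leq 1$ that
\begin{equation}\label{cutbox} \|f\|_\Box^{2^D} \leq \|f\|_{\cut} \leq \|f\|_\Box. \end{equation}

Call $\Phi$ \emph{removable} if $|\Phi| \leq 1$ and $\Phi$ is a function, with bounded Lipschitz constant, of $O(m)$ local quantities taking values in $[0,1]$. In that case, for $|f| \leq 1$,
\begin{equation}\label{remove} \|f\Phi\|_{\cut} \geq 1/\Lambda^* \quad \text{implies} \quad \|f\|_{\cut} \geq 1/\Lambda^*. \end{equation}
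Indeed, we may divide the range of these quantities into boundedly many small cubes on which $\Phi$ is almost constant. The indicator of each cube is a product of local functions.

Let $\mathfrak h$ be the Lie algebra of families $(u_I)_{I \subset [D]}$ with $u_I \in \g_{|I|}$, and with bracket
\[ [u,v]_I = \sum_{I' \cup I'' = I} [u_{I'},v_{I''}]. \]
It is integral, and its natural basis, ordered by level in $\g_\bullet$, is adapted to a central series. The map $u \mapsto \sum_I u_I$ is a homomorphism to $\g$ taking integer points to integer points. The families with $u_I \in \g_{|I|+1}$ for all $I$ form an ideal. The quotient by it is
\[ \mathfrak n = \bigoplus_{I \neq \emptyset} \mathfrak n_I, \qquad \mathfrak n_I = \g_{|I|}/\g_{|I|+1}, \]
and $[\mathfrak n_I,\mathfrak n_{I'}] = 0$ unless $I$ and $I'$ are disjoint. We regard $\xi$ as a functional on $\mathfrak n$ supported on $\mathfrak n_{[D]}$.

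Let $Y_I$ be the iterated difference of $g$ at $a$ in the directions $y_j$, $j \in I$. Then $Y \in \mathfrak h$ and $g(x) = \sum_I Y_I$. The image $X$ of $Y$ in $\mathfrak n$ is given by the multilinear forms
\begin{equation}\label{symbol} X_I(y) = \sum_{(l_j) \in \prod_{j \in I} T_j} g_{\vec k} \prod_{j \in I} y_{j,l_j} \pmod{\g_{|I|+1}}, \end{equation}
where $\vec k$ records the multiplicities of the $l_j$. These $\vec k$ are admissible by the choice of $s_l$. We use \eqref{symbol} to define $X(y)$ for \emph{all} $y_j \in \Z^{T_j}$, and we put
\[ b = \{X\}, \qquad \chi(y) = e(\xi(b)). \]

Deleting the components indexed by sets not contained in $I$ is a homomorphism. Hence $\{Y\}_I$ and $b_I$ depend only on the $y_j$ with $j \in I$. Also $b$ is the image of $\{Y\}$. Therefore
\[ F(g(x)) = F\Big(\sum_I \{Y\}_I\Big) = \chi(y)\, F\Big(\sum_{I \neq [D]} \{Y\}_I\Big), \]
and the last factor is removable. From \eqref{state} and \eqref{remove} we conclude that
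\begin{equation}\label{cut1} \|\chi\, e(R/q)\|_{\cut} \geq 1/\Lambda^*. \end{equation}

\subsection*{Step 3: linearity in each slot}
We claim that for each $j$ there is a function
\[ \chi_j(y) = e(\theta_j(y) \cdot y_j), \]
with $\theta_j(y) \in \R^{T_j}$ not depending on $y_j$, such that $\chi/\chi_j$ is removable.

The sum $\mathfrak a$ of the $\mathfrak n_I$ with $j \in I$ is an abelian ideal. Let $X'$ and $b' = \{X'\}$ be obtained from $X$ and $b$ by deleting these components, and put
\[ A = (-b') * X * (-X') * b'. \]
Then $A \in \mathfrak a$. Because $\mathfrak a$ is an abelian ideal, $A$ is linear in $y_j$. Moreover $A_I$ depends only on the slots in $I$.

Let $A'$ be the coordinatewise fractional part of $A$. The elements $X$, $b' * A$ and $b' * A'$ lie in the same lattice coset, so $(-b) * b' * A'$ is an integer point. Its $[D]$-component is $A'_{[D]} - b_{[D]}$ plus a polynomial, of degree at most $d$ and with bounded coefficients, in the $b_I$ and $A'_I$ with $I \neq [D]$. So the claim holds with $\chi_j = e(\xi(A))$.

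\subsection*{Step 4: changing the measure}
Put $Q_1 = q^dQ$. Let $M_l = \lfloor \tau H_l \rfloor \geq 1$ for long $l$, and $M_l = 1$ for short $l$. Independently for each slot $j$, we define a new law $\nu_j$ on $\Z^{T_j}$.

First choose $S_j \subset T_j$ by keeping all long coordinates, and keeping each short one independently with probability $\tau^2$. Given $S_j$, let $z_{j,1},\dots,z_{j,J} \in \Z^{S_j}$ have independent entries, the $l$th entry being uniform on the integers of $[-M_l,M_l]$. Let $n_j, h_{j,1},\dots,h_{j,J}$ be independent and uniform on $[L]$. Then $\nu_j$ is the law of
\[ y_j = n_ju_j, \qquad \text{where} \quad u_j = Q_1\sum_{p=1}^J h_{j,p}z_{j,p}. \]
We claim that if $\tau$ is small enough in terms of $\Lambda$, $J$ and $L$, then
\begin{equation}\label{cut2} \|\chi\|_{\cut} \geq 1/\Lambda_1 \quad \text{with respect to } \nu_1,\dots,\nu_D \end{equation}
for some bounded $\Lambda_1$.

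We replace $\mu_j$ by $\nu_j$ one slot at a time, starting from \eqref{cut1}. The factor $e(R/q)$ is present only at the first stage. At stage $j$, use \eqref{remove} to replace $\chi$ by $\chi_j$, and then apply \eqref{cutbox}. With probability at least $1/\Lambda^*$ over the doubled variables $y_i^0, y_i^1$, $i \neq j$, we get
\begin{equation}\label{linear} |\E_{y_j \sim \mu_j} e(\theta \cdot y_j + R'(y_j)/q)| \geq 1/\Lambda^*. \end{equation}
Here $\theta$ and $R'$ are the alternating sums of $\theta_j$ and $R$ over the doubled variables, and $R' = 0$ after the first stage.

The long coordinates of $y_j$ are multiples of $d!\,q$, so they do not affect $R'$ modulo $q$. The average \eqref{linear} therefore factors into a geometric series for each long coordinate, and an average over a Boolean cube. To the former we apply both bounds in \eqref{geom}, and to the latter Lemma \ref{rational}. This gives
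\[ \sum_{l \in T_j} H_l^2 \|Q_1\theta_l\|^2 \leq \Lambda^*. \]
The $z_{j,p}$ are symmetric, and their $l$th entries have mean square at most $\tau^2H_l^2$. It follows that
\[ \E_{y_j \sim \nu_j} \|\theta \cdot y_j\|^2 \leq JL^4\tau^2\Lambda^*. \]
For small $\tau$ we thus have $|\E_{y_j \sim \nu_j} e(\theta \cdot y_j)| \geq 1/2$. Squaring and averaging over the doubled variables shows that $\|\chi_j\|_\Box \geq 1/\Lambda^*$ with $\nu_j$ in place of $\mu_j$. By \eqref{cutbox} and \eqref{remove} the same is true of $\|\chi\|_{\cut}$. After $D$ stages we reach \eqref{cut2}.

\subsection*{Step 5: applying Leng's theorem}
By \eqref{cut2}, with probability at least $1/2\Lambda_1$ over $u = (u_1,\dots,u_D)$, the function $\chi(n_1u_1,\dots,n_Du_D)$ on $[L]^D$ has cut norm at least $1/2\Lambda_1$. Fix such a $u$. As a function of $n$, the component $X_I$ is $X_I(u)\prod_{j \in I} n_j$.

By the definition of rank, $\xi$ vanishes on the term $\mathfrak n_{(r+1)}$ of the lower central series, but not on $\mathfrak n_{(r)}$. Let $\mathfrak m = \mathfrak n/\mathfrak n_{(r+1)}$, with the image lattice. It is $r$-step, graded by the sets $I$ and filtered by $|I|$. Let $\mathfrak z = \mathfrak m_{(r)} + \mathfrak m_{[D]}$, a graded central subspace. In a bounded lattice basis adapted to the grading and to $\mathfrak z$, the algebra $\mathfrak m$ is integral with bounded structure constants.

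Divide the range of $(b_I)_{I \neq [D]}$ into boundedly many small cubes. For one of them, say $\mathcal U$, we have $\|\chi 1_{\mathcal U}\|_{\cut} \geq 1/\Lambda^*$. Choose $\phi : \mathfrak m/\mathfrak z \to [0,1]$ with bounded Lipschitz constant and equal to $1$ on the image of $\mathcal U$. If the cubes are small enough, we may suppose that $\phi$ is supported in a small ball which meets each lattice coset at most once.

Define $F_1$ on $\mathfrak m$ by $F_1(v) = \phi(v')e(\xi(v'))$ if the lattice coset of $v$ contains a point $v'$ with $\phi(v') \neq 0$, and by $F_1(v) = 0$ otherwise. Two choices of $v'$ differ by a lattice point of $\mathfrak z$, so this is well defined. The function $F_1$ has frequency $\xi$ on $\mathfrak z$, and both it and $e(\xi)$ have bounded Lipschitz norm. Since $F_1(X) = \chi$ on $\mathcal U$, we have $\|F_1(X)\|_{\cut} \geq 1/\Lambda^*$. So by \eqref{cutbox}
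\[ \E_{n^0,n^1 \in [L]^D} \prod_{\omega \in \{0,1\}^D} \mathcal C^{|\omega|} F_1\big(X(n_1^{\omega_1}u_1,\dots,n_D^{\omega_D}u_D)\big) \geq 1/\Lambda^*. \]

This is the average of a nilsequence in $2D$ variables on the $r$-step group $\mathfrak m^{\{0,1\}^D}$, which has dimension $O(m)$. Its vertical frequency is $((-1)^{|\omega|}\xi)_\omega$, which is non-zero. If $L$ is large, Theorem \ref{leng} provides $O(m)$ bounded horizontal characters $\eta$. Write each of them as $(\eta_{\omega,I})$, according to the factors and the grading, and put
\[ \eta_I = \sum_{\omega :\ \omega_j = 0 \text{ for all } j \in I} \eta_{\omega,I}. \]
Since $\eta$ vanishes on brackets, $\eta_I$ pulls back to a bounded level $|I|$ character on $\g_{|I|}$. When $\eta$ is composed with our polynomial sequence, the coefficient of $\prod_{j \in I} n_j^0$ is $\eta_I(X_I(u))$. Hence
\begin{equation}\label{relation} \|\eta_I(X_I(u))\| \leq \Lambda^*/L. \end{equation}

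Let $\mathscr E_i$ consist of all the $\eta_I$ with $|I| = i$. We check part (i) of Proposition \ref{key}. Given $v_j \in \g'_{i_j}$, partition $[D]$ into sets $I_1,\dots,I_r$ of sizes $i_1,\dots,i_r$. Define $w_j \in \mathfrak m^{\{0,1\}^D}$ as follows: its entry at $\omega$ is the image of $v_j$ in $\mathfrak m_{I_j}$ if $\omega$ vanishes on $I_j$, and is zero otherwise. Then $\eta(w_j) = \eta_{I_j}(v_j) = 0$ for each of our characters $\eta$. The bracket $[w_1,\dots,w_r]$, which agrees with the group commutator in an $r$-step group, is supported at $\omega = 0$. Its entry there is the image of $[v_1,\dots,v_r]$. Theorem \ref{leng} therefore gives $\xi([v_1,\dots,v_r]) = 0$.

\subsection*{Step 6: returning to the coefficients}
There are only boundedly many possibilities for the list of the $\eta_I$. We can therefore fix one list for which (i) holds, and for which \eqref{relation} holds with probability at least $1/\Lambda^*$. The probability is now over the state, the $S_j$, the $z_{j,p}$ and the $h_{j,p}$.

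Consider one character $\eta_I$ in the list, and let $\alpha$ be the multilinear form $Q_1^{|I|}\eta_I \circ X_I$. We apply Lemma \ref{denominator} in the variables $h_{j,p}$, $j \in I$, and pigeonhole the resulting denominator. Provided that $L$ is large in terms of $J$, we obtain bounded $q_2$ and $\Lambda_2$ such that, with probability at least $1/\Lambda_2$,
\begin{equation}\label{diagonal} \|q_2\alpha((z_{j,p})_{j \in I})\| \leq \Lambda_2/L \quad \text{for all } p \in [J]. \end{equation}
We take the same $\Lambda_2$ for all the characters. With probability at least $1/2\Lambda_2$ over the state and the $S_j$, the conditional probability of \eqref{diagonal} is at least $1/2\Lambda_2$. Under this conditioning the $J$ events in \eqref{diagonal} are independent and equally likely. So each has probability at least $(2\Lambda_2)^{-1/J}$.

We now choose the parameters. Take $\sigma$ small enough for Step 1 and at most $1/8d\Lambda_2$. Take $J$ so that $(2\Lambda_2)^{-1/J} > 1-c$, where $c$ is the constant of Lemma \ref{pz}. Take $L$ large enough for Steps 5 and 6, and with $(\Lambda_2/L)^2 < c$. Finally take $\tau$ as in Step 4. All of $1/\sigma$, $J$, $L$, $1/\tau$ are bounded.

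To each tuple $(l_j)_{j \in I}$ whose multiplicity vector $\vec k$ is admissible, associate a set and a weight by
\[ E = \{(j,l_j) : j \in I\}, \qquad w_E = \prod_{j \in I} M_{l_j}^2 \cdot \|q_2Q_1^{|I|}\eta_I(g_{\vec k})\|^2. \]
Let $S = \{(j,l) : l \in S_j\}$. Lemma \ref{pz} shows that $\sum_{E \subset S} w_E \leq 1$ with probability at least $1/2\Lambda_2$. The fibres of $S$ are independent. A pair $(j,l)$ with $l$ long lies in $S$ with probability $1-\sigma$, and each $E$ lies in $S$ with probability at least $(2^{-d}\sigma\tau^{2d})^d$.

Lemma \ref{cover} now gives a set of boundedly many short coordinates, outside which the total weight is bounded. Short coordinates have bounded length, and $M_l \geq N_l/\Lambda^*$ for every $l$. So (ii) holds for the character $q_2Q_1^{|I|}\eta_I$, which has the same kernel as $\eta_I$. Replacing each character by such a multiple, and letting $T_0$ be the union of the $O(m)$ exceptional sets, we obtain Proposition \ref{key}. \qed

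\section{Consequences and examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{long}]
If all the $N_l$ exceed $\max(K,d)$, Theorem \ref{main} gives $\eta$ and a polynomial $\Theta$ of variance at most $K$ with $\eta \circ g \equiv \Theta \pmod 1$ on $[\vec N]$. As the sides exceed $d$, this congruence holds on all of $\Z^t$. Expand $\Theta$ in the orthonormal product polynomials for $[\vec N]$, with coefficients $c_{\vec j}$. For $\vec k \neq 0$, the bounds \eqref{markov} and the Cauchy--Schwarz inequality give
\[ \vec N^{\vec k} |\Delta^{\vec k}\Theta(0)| \ll \sum_{\vec j \geq \vec k} |c_{\vec j}| \ll (t^{d-1}K)^{1/2}, \]
since there are $O(t^{d-1})$ indices $\vec j \geq \vec k$ with $|\vec j| \leq d$. It remains to enlarge $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
Let $x^0, x^1$ be independent copies of $x$, and set
\[ \tilde g(\omega) = g\big((x_l^0 + \omega_l(x_l^1 - x_l^0))_l\big). \]
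This is a polynomial sequence. With probability at least $\delta/4$ it fails to be $\delta/2$-equidistributed on $\{0,1\}^t$. Apply Theorem \ref{main}, with constant $K_1$ say, and pigeonhole the character. We find a fixed $\eta$ such that, with probability at least $1/(1/\delta)^*$, a uniform $\omega \in \{0,1\}^t$ lies in a part of the partition on which $\eta \circ \tilde g$ is $K_1$-flat.

The conclusion is trivial for $\rho > 1/2K_1$ if $K$ is large, so assume $\rho \leq 1/2K_1$. Form $\omega'$ by flipping each bit of $\omega$ with probability $\rho$. Then $(\tilde g(\omega),\tilde g(\omega'))$ has the same law as $(g(x),g(x^\rho))$. Condition on $\omega$ lying in one of the parts just described, with real lift $\Theta$. With probability at least $1/2$ none of the fixed bits is flipped, and given this the Walsh expansion shows that $\E(\Theta(\omega) - \Theta(\omega'))^2 \leq 4d\rho K_1$. The result follows from Markov's inequality.
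\end{proof}

We finish with the examples promised in the introduction. In each of them $G$ is abelian, $d \geq 2$, $\alpha$ is irrational, and $N$ is large in terms of all other parameters except where stated. By \eqref{markov}, a coefficient of top degree $\vec k$ of a $K$-flat function lies within $O(K^{1/2}\vec N^{-\vec k})$ of an integer when the sides exceed $d$. We also use this in one long variable, with the other variables fixed.

\begin{itemize}
\item Take the example $\alpha(n_1-1)n_2$ of \cite{erratum} on $[M] \times [N]$. It is not $c/M$-equidistributed, and the only slice on which a character is flat is $n_1 = 1$. So the proportion $\delta/5$ has the right order, and variables of length $\gg 1/\delta$ may have to be fixed.

\item Take $g = \alpha(n_1 + \dots + n_{2k} - 3k)n_{2k+1}$ on $[2]^{2k} \times [N]$. The mean of $e(g)$ is $\asymp k^{-1/2}$, and no character is flat unless all $2k$ short variables are fixed. So one may need to fix $\gg \delta^{-2}$ variables.

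\item For $t \geq 2$ put $v_l = n_l/N - 1/2$, and take
\[ g = c\,v_1\big((v_2 + \dots + v_t)/\sqrt t\big)^{d-1} \]
on $[N]^t$. Its mean square is $O(c^2)$, so for small $c$ it is not $\delta$-equidistributed for some absolute $\delta > 0$. The coefficient of $n_1$ has size $\asymp t^{(d-1)/2}/N$. Hence $\|qg\|_{C^\infty[\vec N]} \gg t^{(d-1)/2}$ for all $1 \leq q \leq K$, and the power of $t$ in Corollary \ref{long} is sharp.

\item Let $t \ll m^{1/d}$ be least with $\binom td \geq m$. Let $g : [N]^t \to (\R/\Z)^m$ be a combination of the squarefree monomials of degree $d$, with independent uniform coefficients. Balls of radius $\frac14N^{-t/m}$ about its values cover at most half of the torus. Testing against the distance to these values shows that $g$ is not $\delta$-equidistributed for $\delta = N^{-t/m}/20$.

If $K < N$, the only $K$-slice is the whole box. The probability that some $0 < |\eta| \leq K$ makes $\eta \circ g$ $K$-flat is at most $(3N)^m(CN^{-3/2})^m < 1$. So in Theorem \ref{main} we must have $K \geq N = (20\delta)^{-m/t}$, and here $m/t \gg m^{1-1/d}$.
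\end{itemize}

\appendix

\section{A lemma about random subsets}\label{app}

Here we prove Lemma \ref{cover}. The maximal choice of $U$ below is the standard way of finding a spread link in a set system; compare \cite{alwz}.

Let $W = \sum_{E \subset S} w_E$, and let $W'$ be the total weight of the $E$ whose part over the short elements lies in $S$. Given the short fibres, $W' - W$ has mean at most $\kappa W'/4$ by (ii). Hence $\P(W < W'/2) \leq \kappa/2$, and by (iii)
\begin{equation}\label{wprime} \P(W' \leq 2) \geq \kappa/2. \end{equation}
From now on we replace each $E$ by its short part, allowing repetitions. Put
\[ n = \lceil \rho^{-1}\log(8/\kappa) \rceil, \qquad \lambda = \frac{\kappa\rho^2}{32d^2n}. \]

Call $U$ a \emph{core} if it is contained in some $E$ and $\P(W' \leq 2 \mid U \subset S) \leq \kappa/8n$. By \eqref{wprime} the empty set is not a core. If there were $n$ cores with disjoint projections to $T$, then we should have
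\[ \P(W' \leq 2) \leq (1-\rho)^n + n \cdot \kappa/8n \leq \kappa/4, \]
contradicting \eqref{wprime}. Take a maximal family of cores with disjoint projections, and let $T_0$ be the union of these projections. Then $|T_0| \leq dn$, and every core meets $[D] \times T_0$.

Let $w(U)$ be the total weight of the sets $E \supset U$ which are disjoint from $[D] \times T_0$. It suffices to show that $w(\emptyset) < 4\lambda^{-d}/\rho$. Suppose not, and choose $U$ to maximise $\lambda^{-|U|}w(U)$. Then $w(U) \geq 4/\rho$, and $w(U \cup \{v\}) \leq \lambda w(U)$ for every $v \notin U$.

Condition on $U \subset S$; the fibres remain independent. Among the sets counted by $w(U)$, those contained in $S$ have a total weight whose mean is at least $\rho w(U) \geq 4$. The events $E \subset S$ and $E' \subset S$ are independent unless $E \setminus U$ and $E' \setminus U$ meet a common fibre. The variance of this total weight is therefore at most $d^2\lambda w(U)^2$. By Chebyshev's inequality
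\[ \P(W' \leq 2 \mid U \subset S) \leq 4d^2\lambda/\rho^2 = \kappa/8n. \]
So $U$ is a core disjoint from $[D] \times T_0$, which is a contradiction. \qed

\end{document}
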